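\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Qinv}{\mathrm{Q}^{-1}}
\newcommand{\RK}{R_{\mathrm{K}}}
\newcommand{\RF}{R_{\mathrm{FY}}}
\newcommand{\jK}{\jmath_{\mathrm{K}}}
\newcommand{\jF}{\jmath_{\mathrm{FY}}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\oP}{o_{\mathrm{P}}}
\newcommand{\OP}{O_{\mathrm{P}}}

\begin{document}
\title{A Short Proof of the Second-Order Asymptotics for Two Lossy Source Coding Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhou and Motani determined the optimal second-order coding rate of the Kaspi problem and the second-order coding region of the Fu-Yeung problem for discrete memoryless sources. We give short and complete proofs of both theorems that use neither types nor derivatives with respect to the source distribution. For achievability, an optimal test channel is applied to all but the last $n^{2/3}$ source symbols. The last symbols are coded at shifted distortion levels that cancel the distortion fluctuation accumulated so far. The rate paid for this shift is exactly the term that turns the information density into the tilted information density. The converses follow from first-order optimality conditions and Markov's inequality. As a by-product, the assumption of twice differentiability in the source distribution is removed.
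\end{abstract}

\section{Introduction}
This paper concerns two lossy source coding problems with several decoders. In the Kaspi problem~\cite{kaspi}, an encoder observes a source $X^n$ and side information $Y^n$ and sends one message to two decoders. Only the second decoder knows $Y^n$. The decoders must reproduce $X^n$ within distortion levels $D_1$ and $D_2$ respectively.

In the Fu-Yeung problem~\cite{fy}, the source is described by two messages. The first alone must give distortion $D_1$, the two together must give distortion $D_2$, and the second alone must determine a symbolwise function $Y^n$ of the source. Taking $Y$ constant gives successive refinement.

For discrete memoryless sources (DMSes) and a fixed error probability, Zhou and Motani~\cite[Theorems 6 and 15]{zm} found the $\sqrt n$ terms of the optimal message lengths in both problems. We prove these two theorems by a simpler method.

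\subsection{Related Works}
We begin with second-order results. For a single decoder they are due to Kontoyiannis~\cite{kont}, Ingber and Kochman~\cite{ik}, and Kostina and Verd\'u~\cite{kv}, and Tan~\cite{tan} recently studied the third-order term. Successive refinement was treated in~\cite{niw,ztm}. The achievability proofs in~\cite{zm} follow the route of~\cite{ik}. One proves a type-covering lemma, expands the rate-distortion function in the source distribution, and identifies its gradient with the tilted information density. The later accounts of the Kaspi problem in~\cite{mono,survey} keep this route. The Fu-Yeung converse in~\cite{zm} needs, in addition, a strong converse for each type class.

We turn to the ideas that we borrow. Watanabe, Kuzuoka and Tan~\cite{wkt} recovered the single-decoder result by inserting a non-product test channel into a one-shot bound. Their channel depends on the source type, as do those of Li and Li~\cite{lili} and Zhou~\cite{wz} for the Wyner-Ziv problem. Ours reacts instead to the distortion it has itself produced. Changing a distribution within a block in response to a running sum is familiar from channel coding with feedback~\cite{wsa}. Our covering steps are Shannon's random coding argument~\cite{shannon} and the second moment method, as used in~\cite{egvdm}. On the converse side we use Blahut's double minimization~\cite{blahut} and Csisz\'ar's optimality condition~\cite{csiszar}, which we derive as one does for log-optimal portfolios~\cite[Section 16.2]{ct}. Markov's inequality is then applied as in~\cite{kv,zm}. The factorization in Lemma~\ref{lem:optF}(ii) goes back to~\cite{tr,kt,zm}.

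\subsection{Main Contributions}
For the Kaspi problem, the achievability proof reduces to the following observation. Let $-\lambda$ be the gradient of the rate-distortion function in $(D_1,D_2)$. An optimal test channel, used on most of the block, misses its mean total distortions by a vector $\Delta$ of order $\sqrt n$. A final segment of length $m$, with $\sqrt n\ll m\ll n$, can cancel $\Delta$ at an extra cost of $\lambda\cdot\Delta$ nats, and its own fluctuations are negligible. The information density plus $\lambda\cdot\Delta$ is the tilted information density. This observation (Lemma~\ref{lem:steer}) replaces the type-covering lemma, the expansion in the source distribution and the computation of the gradient. For the converse, we optimize over both output distributions at once, as a single point of a convex set. One derivative then replaces the case analysis behind~\cite[Lemma 4]{zm}.

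For the Fu-Yeung problem, the same lemma applies with the first rate treated as a third distortion. We also prove a non-asymptotic converse that is tight to second order, so no type-based strong converse is needed. The five cases of the theorem are proved together.

Both theorems are obtained as stated in~\cite{zm}, without smoothness in the source distribution and with zero dispersions allowed. We do not treat the large and moderate deviations results of~\cite{zm}, or infinite alphabets.

\subsection{Organization of the Paper}
Section~\ref{sec:form} defines the two problems. Sections~\ref{sec:K} and~\ref{sec:F} state the results, Sections~\ref{sec:pK} and~\ref{sec:pF} prove the two theorems, and Section~\ref{sec:con} concludes. Four supporting lemmas are proved in the appendices. The whole proof for the Kaspi problem consists of Section~\ref{sec:pK} and Appendices~\ref{app:optK} and~\ref{app:convK}.

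\section{Problem Formulation and Existing Results}\label{sec:form}
\subsection*{Notation}
Alphabets are finite and logarithms are natural. Inequalities and floors of vectors are taken coordinatewise, and $\mathbf 1$ is the all-ones vector. We write $\KL$ for relative entropy and $\Qinv$ for the inverse of the standard Gaussian tail function. A random sequence is $\OP(r_n)$ or $\oP(r_n)$ if its ratio to $r_n$ is bounded in probability or tends to zero in probability, respectively. If $C$ is a function of letters, $C^n$ is its product over $n$ coordinates. We fix $\epsilon\in(0,1)$.

The letters $Z_i=(X_i,Y_i)$ are i.i.d.\ with law $P$, and $\mathcal Z$ and $\mathcal Y$ are the supports of $Z$ and $Y$. The two reproductions are $U\in\mathcal U$ and $V\in\mathcal V$. The distortion measures are finite, and for $z=(x,y)$ we put $d(z,u,v)=(d_1(x,u),d_2(x,v))$. Let $D=(D_1,D_2)$ and $D_{r,\min}=\E[\min_{\hat x}d_r(X,\hat x)]$. The distortion requirement in both problems is
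\begin{align}
\sum_{i=1}^n d(Z_i,U_i,V_i)\le nD.\label{eq:dist}
\end{align}

\subsection{The Kaspi Problem}
\begin{definition}
An $(n,M)$-code maps $Z^n$ to a message $j\in\{1,\dots,M\}$ and outputs $U^n=\phi_1(j)$ and $V^n=\phi_2(j,Y^n)$. It succeeds if \eqref{eq:dist} holds, and $\varepsilon_n$ is its probability of failure.
\end{definition}

A \emph{test channel} is a conditional distribution $W(u,v|z)$. A \emph{kernel} is a conditional distribution of the form
\begin{align*}
q(u,v|y)=q(u)\,q(v|y,u).
\end{align*}
Kernels form a convex set, since the only requirement is that the $u$-marginal does not depend on $y$. The joint law $P\times W$ induces the kernel $q_W=P_UP_{V|YU}$ and the information densities
\begin{align*}
\imath_0^W=\log\frac{W(u|z)}{q_W(u)},\qquad \imath^W=\log\frac{W(u,v|z)}{q_W(u,v|y)}.
\end{align*}
Their means under $P\times W$ are $I(XY;U)$ and $I(XY;U)+I(X;V|YU)$. Since relative entropy is nonnegative,
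\begin{align}
\E\imath_0^W=\min_q\E\log\frac{W(U|Z)}{q(U)},\qquad
\E\imath^W=\min_q\E\log\frac{W(U,V|Z)}{q(U,V|Y)},\label{eq:var}
\end{align}
where the minima are over kernels and are both attained at $q_W$. By the joint convexity of relative entropy, both means are convex in $W$. Kaspi~\cite{kaspi} showed that the optimal first-order rate is
\begin{align*}
\RK(D)=\min\{\E\imath^W:\ \E d\le D\}.
\end{align*}
It is finite exactly when $D_r\ge D_{r,\min}$ for $r=1,2$.

\begin{definition}
The optimal second-order coding rate $L^*$ is the infimum of all $L$ for which some sequence of $(n,M)$-codes has $\limsup_n(\log M-n\RK(D))/\sqrt n\le L$ and $\limsup_n\varepsilon_n\le\epsilon$.
\end{definition}

\subsection{The Fu-Yeung Problem}
Here $Y=g(X)$ for a fixed function $g$.
\begin{definition}
An $(n,M_1,M_2)$-code maps $X^n$ to messages $j_1\in\{1,\dots,M_1\}$ and $j_2\in\{1,\dots,M_2\}$ and outputs $U^n=\phi_1(j_1)$, $V^n=\phi_2(j_1,j_2)$ and $\hat Y^n=\phi_3(j_2)$. It succeeds if \eqref{eq:dist} holds and $\hat Y^n=Y^n$, and $\varepsilon_n$ is its probability of failure. Given $(R_1,R_2)$, the second-order coding region $\mathcal L$ is the set of $(L_1,L_2)$ for which some sequence of codes has $\limsup_n(\log M_r-nR_r)/\sqrt n\le L_r$ for $r=1,2$ and $\limsup_n\varepsilon_n\le\epsilon$.
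\end{definition}

Let $R_0(D_1)=\min\{I(X;U):\E d_1\le D_1\}$ be the ordinary rate-distortion function, and let
\begin{align*}
\RF(R_1,D)=\min\{\E\imath^W:\ \E\imath_0^W\le R_1,\ \E d\le D\}.
\end{align*}
By the chain rule the objective equals $I(U;Y)+I(X;UV|Y)$, the form used in~\cite{zm}. The function $\RF$ is finite exactly when $R_1\ge R_0(D_1)$ and $D_2\ge D_{2,\min}$. The first-order region~\cite{fy} is given by $R_1\ge R_0(D_1)$, $R_2\ge H(Y)$ and $R_1+R_2\ge\RF(R_1,D)+H(Y)$. Our proofs do not use either first-order theorem.

\subsection{A Common Form}
Both $\RK$ and $\RF$ can be written as
\begin{align}
R(a)=\min\{\E\imath^W:\ \E c^W\le a\},\label{eq:common}
\end{align}
with $c^W=d$, $a=D$ in the first case and $c^W=(\imath_0^W,d)$, $a=(R_1,D)$ in the second. The function $R$ is convex and non-increasing. When it is finite, the minimum is attained, by compactness. We fix a minimizer $W^*$ and write $q^*,\imath^*,\imath_0^*,c^*$ for the objects it induces.

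We say that $R$ has \emph{slope $-\theta$ at $a$} if $R(a)<\infty$ and
\begin{align}
R(a+h)=R(a)-\theta\cdot h+o(\|h\|)\quad\text{as $h\to0$ with $R(a+h)<\infty$}.\label{eq:slope}
\end{align}
In that case $\theta\ge0$, and convexity gives, for every test channel $W$,
\begin{align}
\E\imath^W+\theta\cdot(\E c^W-a)\ \ge\ R(\E c^W)+\theta\cdot(\E c^W-a)\ \ge\ R(a).\label{eq:lag}
\end{align}
At $W^*$ the left side is at most $R(a)$. So equality holds there, and $\theta\cdot(\E c^*-a)=0$.

\section{Main Results for the Kaspi Problem}\label{sec:K}
\subsection{Optimal Test Channels}
The dispersion in~\cite{zm} is defined through the derivatives $\lambda_r=-\partial\RK(D)/\partial D_r$, $r=1,2$, so their existence is part of the setting, there and here.\footnote{The minus sign is missing from the displayed definition in~\cite{zm} but is used in its examples. Appendix~\ref{app:extra} covers the broader reading in which $\lambda$ is any solution of the dual problem.} It implies $D_r>D_{r,\min}$. A convex function that is finite near a point and has all its partial derivatives there is differentiable there~\cite[Theorem 25.2]{rock}. Hence $\RK$ has slope $-\lambda$ at $D$. For a kernel $q$, define
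\begin{align*}
K(z,u,v)=e^{\lambda\cdot(D-d(z,u,v))},\qquad F_q(z)=\sum_{u,v}q(u,v|y)K(z,u,v).
\end{align*}
The distortion-tilted information density of~\cite{zm} is $\jK(z)=-\log F_{q^*}(z)$.

\begin{lemma}\label{lem:optK}
The following statements hold.
\begin{itemize}
\item[(i)] $\E\jK(Z)=\RK(D)$, and $\jK(Z)=\imath^*+\lambda\cdot(d-D)$ almost surely under $P\times W^*$.
\item[(ii)] $\E[e^{\jK(Z)}F_q(Z)]\le1$ for every kernel $q$.
\item[(iii)] The function $\jK$ does not depend on the choice of $W^*$.
\end{itemize}
\end{lemma}
See Appendix~\ref{app:optK} for the proof.

\subsection{Non-Asymptotic Converse Bound}
\begin{lemma}\label{lem:convK}
For every $(n,M)$-code and every $\gamma\ge0$,
\begin{align*}
\Pr\Big(\text{the code succeeds and }\sum_{i=1}^n\jK(Z_i)\ge\log M+\gamma\Big)\le e^{-\gamma}.
\end{align*}
\end{lemma}
See Appendix~\ref{app:convK} for the proof.

\subsection{Second-Order Asymptotics for DMSes}
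\begin{theorem}\label{thm:K}
If $0<\RK(D)<\infty$, then $L^*=\sqrt{\Var[\jK(Z)]}\,\Qinv(\epsilon)$.
\end{theorem}
This is~\cite[Theorem 6]{zm} without its second condition, which requires $\RK$ to be twice differentiable in the source distribution. We prove it in Section~\ref{sec:pK}.

\section{Main Results for the Fu-Yeung Problem}\label{sec:F}
\subsection{Preliminaries}
We assume the following.
\begin{itemize}
\item[(F1)] $D_r>D_{r,\min}$ for $r=1,2$, and $\lambda_0=-R_0'(D_1)$ exists.
\item[(F2)] $\RF$ has a slope $-\theta=-(s,t_1,t_2)$ at $a=(R_1,D)$.
\item[(F3)] $\RF(R_0(D_1),D)>R_0(D_1)>0$.
\end{itemize}
These follow from the conditions of~\cite[Theorem 15]{zm}, which include (F3) and require $R_0$ and $\RF$ to be twice differentiable in all their arguments and in the source distribution. When $R_1=R_0(D_1)$, the point $a$ is on the boundary of the set where $\RF$ is finite. Differentiability can then only be meant relative to that set, as in \eqref{eq:slope}.

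Ordinary lossy coding is the Kaspi problem with constant side information, $|\mathcal V|=1$, $d_2\equiv0$ and a positive second distortion level. In that case $\jK$ is the usual $D_1$-tilted information density~\cite{kv}, which we denote by $\jmath_0(x)$. Thus Lemmas~\ref{lem:optK} and~\ref{lem:convK} apply to $\jmath_0$.

\subsection{Optimal Test Channels}
Put $\rho=1/(1+s)$ and $t=(t_1,t_2)$. For this problem we define
\begin{align*}
K(z,u,v)=e^{sR_1+t\cdot(D-d(z,u,v))},\quad
B_q(z,u)=\sum_vq(v|y,u)K(z,u,v),\quad
F_q(z)=\sum_uq(u)B_q(z,u)^\rho.
\end{align*}
The rate-distortion-tilted information density of~\cite{zm} is $\jF(z)=-(1+s)\log F_{q^*}(z)$.

\begin{lemma}\label{lem:optF}
The following statements hold.
\begin{itemize}
\item[(i)] $\E\jF(Z)=\RF(a)$, and $\jF(Z)=\imath^*+\theta\cdot(c^*-a)$ almost surely under $P\times W^*$.
\item[(ii)] There are positive functions $A(z,u)$ and $C(z,u,v)$ with $A^sC=e^{\jF}K$ such that $\E A(Z,u)\le1$ and $\E C(Z,u,\psi(Y))\le1$ for all $u\in\mathcal U$ and $\psi:\mathcal Y\to\mathcal V$.
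\end{itemize}
\end{lemma}
See Appendix~\ref{app:optF} for the proof.

\subsection{Non-Asymptotic Converse Bound}
To the three first-order constraints we attach the sums
\begin{align*}
S_1=\sum_{i=1}^n\jmath_0(X_i),\qquad S_2=-\log P_Y^n(Y^n),\qquad S_3=\sum_{i=1}^n\jF(Z_i)+S_2.
\end{align*}
\begin{lemma}\label{lem:convF}
For every $(n,M_1,M_2)$-code and every $\gamma\ge0$,
\begin{align*}
1-\varepsilon_n\le4e^{-\gamma}+\Pr\big(&S_1\le\log M_1+\gamma,\ \ S_2\le\log M_2+\gamma,\\
&S_3\le\log(M_1M_2)+s(\log M_1-nR_1)+(2+s)\gamma\big).
\end{align*}
\end{lemma}
See Appendix~\ref{app:convF} for the proof. Unlike the sum-rate event in~\cite[Lemma 13]{zm}, ours contains the term $S_2$, which is needed for tightness.

\subsection{Second-Order Asymptotics for DMSes}
Let $(G_1,G_2,G_3)$ be a centered Gaussian vector with the same covariance as
\begin{align*}
\big(\jmath_0(X),\ -\log P_Y(Y),\ \jF(Z)-\log P_Y(Y)\big).
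\end{align*}
Given $(L_1,L_2)$, put $\ell=(L_1,\ L_2,\ (1+s)L_1+L_2)$.

\begin{theorem}\label{thm:F}
Assume (F1)--(F3) and write $\RF=\RF(R_1,D)$. In each of the cases
\begin{center}
\begin{tabular}{llll}
(i) & $R_1=R_0(D_1)$, & $R_1+R_2>\RF+H(Y)$, & $\mathcal J=\{1\}$,\\
(ii) & $R_1=R_0(D_1)$, & $R_1+R_2=\RF+H(Y)$, & $\mathcal J=\{1,3\}$,\\
(iii) & $R_0(D_1)<R_1<\RF$, & $R_1+R_2=\RF+H(Y)$, & $\mathcal J=\{3\}$,\\
(iv) & $R_1=\RF$, & $R_2=H(Y)$, & $\mathcal J=\{2,3\}$,\\
(v) & $R_1>\RF$, & $R_2=H(Y)$, & $\mathcal J=\{2\}$,
\end{tabular}
\end{center}
the second-order coding region is
\begin{align}
\mathcal L=\big\{(L_1,L_2):\ \Pr(G_r\le\ell_r\text{ for all }r\in\mathcal J)\ge1-\epsilon\big\}.\label{eq:region}
\end{align}
\end{theorem}
For $\mathcal J=\{r\}$ the condition reads $\ell_r\ge\sqrt{\Var[G_r]}\,\Qinv(\epsilon)$, and in cases (ii) and (iv) the probability is a bivariate Gaussian distribution function. These are the five formulas of~\cite[Theorem 15]{zm}. We prove the theorem in Section~\ref{sec:pF}.

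\section{Proof of Second-Order Asymptotics for the Kaspi Problem (Theorem~\ref{thm:K})}\label{sec:pK}
Let $G$ be a centered Gaussian variable with variance $\Var[\jK(Z)]$, and put $L_0=\sqrt{\Var[\jK(Z)]}\,\Qinv(\epsilon)$. By the central limit theorem, $(\sum_i\jK(Z_i)-n\RK(D))/\sqrt n$ converges to $G$ in distribution.

\subsection{Achievability Coding Theorem}
\subsubsection{A test channel with two segments}
We use the common form \eqref{eq:common}, so that the construction serves both problems. Let $R$ have slope $-\theta$ at $a$, let $\jmath$ be $\jK$ or $\jF$, and fix a vector $b$ of the same dimension as $a$. For the Kaspi problem, read $c^W=d$, $a=D$, $\theta=\lambda$ and $b=0$.

Put $m=\lceil n^{2/3}\rceil$ and $k=n-m$. We generate $(U^n,V^n)$ from $Z^n$ in two steps. Below, $c(i)$, $\imath(i)$ and $\imath_0(i)$ are the values of $c^W$, $\imath^W$ and $\imath_0^W$ at $(Z_i,U_i,V_i)$, where $W$ is the channel used at time $i$.
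\begin{itemize}
\item Pass $Z_1,\dots,Z_k$ independently through $W^*$, and set
\begin{align*}
\Delta=\sum_{i\le k}\big(c(i)-\E c^*\big),\qquad \Xi=\big\lfloor b\sqrt n-\Delta-n^{2/5}\mathbf 1\big\rfloor.
\end{align*}
\item Pass $Z_{k+1},\dots,Z_n$ independently through $W_\Xi$. Here $W_\xi$ is a fixed minimizer for $R(a+\xi/m)$ if this value is finite, and $W_\xi=W^*$ otherwise.
\end{itemize}
By Chebyshev's inequality $\Xi=\OP(\sqrt n)$, so $\Xi/m\to0$ in probability. Let $\mathcal E$ be the event that $R(a+\Xi/m)<\infty$.

\begin{lemma}\label{lem:steer}
On $\mathcal E$, outside an event of vanishing probability,
\begin{align*}
\sum_{i=1}^nc(i)\le na+b\sqrt n\qquad\text{and}\qquad
\sum_{i=1}^n\imath(i)=\sum_{i=1}^n\jmath(Z_i)-\sqrt n\,\theta\cdot b+\oP(\sqrt n).
\end{align*}
\end{lemma}
\begin{proof}
Each of $\imath^W$ and $\imath_0^W$ is a signed sum of at most three logarithms of probabilities or conditional probabilities of $P\times W$. As $p\log^2p\le1$ on $(0,1]$, each such logarithm has second moment at most $|\mathcal U||\mathcal V|$, whatever $W$ is. Given the first segment, the last $m$ triples are i.i.d.\ with law $P\times W_\Xi$. By Chebyshev's inequality, $\sum_{i>k}c(i)$, $\sum_{i>k}\imath(i)$ and $\sum_{i>k}\jmath(Z_i)$ therefore differ from their conditional means by $\OP(\sqrt m)=\OP(n^{1/3})$. On $\mathcal E$ this gives
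\begin{align*}
\sum_{i=1}^nc(i)\le(ka+\Delta)+(ma+\Xi)+\OP(n^{1/3})\le na+b\sqrt n-n^{2/5}\mathbf 1+\OP(n^{1/3}),
\end{align*}
which proves the first claim.

Part (i) of Lemma~\ref{lem:optK} or~\ref{lem:optF}, together with $\theta\cdot(\E c^*-a)=0$, gives
\begin{align}
\sum_{i\le k}\imath(i)=\sum_{i\le k}\jmath(Z_i)-\theta\cdot\Delta.\label{eq:head}
\end{align}
On $\mathcal E$, by \eqref{eq:slope} and $\E\jmath(Z)=R(a)$,
\begin{align}
\sum_{i>k}\imath(i)&=mR(a+\Xi/m)+\oP(\sqrt n)=mR(a)-\theta\cdot\Xi+\oP(\sqrt n)\nonumber\\
&=\sum_{i>k}\jmath(Z_i)+\theta\cdot\Delta-\sqrt n\,\theta\cdot b+\oP(\sqrt n).\label{eq:tail}
\end{align}
Adding \eqref{eq:head} and \eqref{eq:tail} proves the second claim.
\end{proof}

Since $c^*$ is bounded on the support of $P\times W^*$, the integer vector $\Xi$ has $\kappa=O(n^3)$ possible values. We attach it to the first reproduction as a label, $\tilde U=(\Xi,U^n)$. Let $\bW$ be the conditional law of $(\tilde U,V^n)$ given $Z^n$. For $\tilde u=(\xi,u^n)$ define
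\begin{align*}
\bq(\tilde u,v^n|y^n)=\frac1\kappa\prod_{i\le k}q^*(u_i,v_i|y_i)\prod_{i>k}q_{W_\xi}(u_i,v_i|y_i).
\end{align*}
The marginal $\bq(\tilde u)$ does not depend on $y^n$, and almost surely
\begin{align}
\log\frac{\bW(\tilde U,V^n|Z^n)}{\bq(\tilde U,V^n|Y^n)}=\sum_{i=1}^n\imath(i)+\log\kappa.\label{eq:ratio}
\end{align}

\subsubsection{The code}
Fix $L>L'>L_0$ and let $M=\lceil\exp(n\RK(D)+L\sqrt n)\rceil$. Take $b=0$. Let $\mathcal G$ be the set of $(z^n,\tilde u,v^n)$ that satisfy \eqref{eq:dist} and $\bW(\tilde u,v^n|z^n)\le(M/n)\,\bq(\tilde u,v^n|y^n)$. As $\RK$ is finite near $D$, we have $\Pr(\mathcal E)\to1$. Lemma~\ref{lem:steer} and \eqref{eq:ratio} then give, under $P^n\times\bW$,
\begin{align*}
\limsup_n\Pr(\mathcal G^{\mathrm c})\le\Pr(G\ge L')<\epsilon.
\end{align*}

Independently for each message $j$, draw $\tilde U(j)$ from $\bq(\tilde u)$ and then, for every $y^n$, draw $V^n(j,y^n)$ from $\bq(v^n|y^n,\tilde U(j))$. The first decoder outputs $\tilde U(j)$ without its label, and the second outputs $V^n(j,Y^n)$. The encoder sends any message for which \eqref{eq:dist} holds, if there is one.

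Fix $z^n$ and let $w=\Pr(\mathcal G|Z^n=z^n)$. The $M$ pairs $(\tilde U(j),V^n(j,y^n))$ are independent with law $\bq(\cdot|y^n)$. Each forms a triple in $\mathcal G$ with probability at least $nw/M$. So the code fails with probability at most
\begin{align*}
(1-nw/M)^M\le e^{-nw}\le1-w+e^{-n},
\end{align*}
where the last step uses convexity in $w\in[0,1]$. Averaging over $z^n$ shows that some codebook has $\varepsilon_n\le\Pr(\mathcal G^{\mathrm c})+e^{-n}$. Hence $L^*\le L_0$.

\subsection{Converse Coding Theorem}
Let $L<L'<L_0$, and take any codes with $\limsup_n(\log M-n\RK(D))/\sqrt n\le L$. Lemma~\ref{lem:convK} with $\gamma=\log n$ gives $\liminf_n\varepsilon_n\ge\Pr(G>L')>\epsilon$. Hence $L^*\ge L_0$, and Theorem~\ref{thm:K} is proved.

\section{Proof of Second-Order Asymptotics for the Fu-Yeung Problem (Theorem~\ref{thm:F})}\label{sec:pF}
Put $\bar S=(S_1-nR_1,\ S_2-nR_2,\ S_3-n(R_1+R_2))/\sqrt n$. Its mean is
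\begin{align*}
\sqrt n\,\big(R_0(D_1)-R_1,\ \ H(Y)-R_2,\ \ \RF+H(Y)-R_1-R_2\big).
\end{align*}
In cases (i)--(iii) we have $\RF>R_1$, by (F3) in the first two, and so $R_2>H(Y)$. In cases (iv) and (v) we have $\RF\le R_1$, so (F3) forces $R_1>R_0(D_1)$. Thus $\bar S_r$ has mean zero for $r\in\mathcal J$ and tends to $-\infty$ in probability for $r\notin\mathcal J$. By the central limit theorem, $(\bar S_r)_{r\in\mathcal J}$ converges in distribution to $(G_r)_{r\in\mathcal J}$.

\subsection{Achievability Coding Scheme}
Let $(L_1,L_2)$ belong to the right side of \eqref{eq:region}, and fix $\delta>0$. The event $\mathcal A=\{\bar S_r<\ell_r+\delta,\ r=1,2,3\}$ has $\liminf_n\Pr(\mathcal A)\ge1-\epsilon$. Set
\begin{align*}
M_r=\big\lceil\exp\big(nR_r+(L_r+3\delta)\sqrt n\big)\big\rceil,\qquad N(y^n)=\lfloor M_2P_Y^n(y^n)\rfloor.
\end{align*}
Both exponents are eventually positive: $R_1>0$, and if $R_2=0$ then $2\in\mathcal J$ and $G_2=0$, so $L_2\ge0$. The ceilings therefore do not affect the second-order rates.

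Take $\bW$ and $\bq$ from Section~\ref{sec:pK} with $c^W=(\imath_0^W,d_1,d_2)$ and $b=(L_1+2\delta,0,0)$, and number these coordinates $0,1,2$. Let $\mathcal G$ be the set of $(z^n,\tilde u,v^n)$ that satisfy \eqref{eq:dist} and
\begin{align}
\bW(\tilde u|z^n)\le\frac{M_1}n\,\bq(\tilde u),\qquad
\bW(\tilde u,v^n|z^n)\le\frac{M_1N(y^n)}n\,\bq(\tilde u,v^n|y^n).\label{eq:good}
\end{align}

\subsubsection{The second segment is feasible}
We claim that $\Pr(\mathcal A\setminus\mathcal E)\to0$. If $R_1>R_0(D_1)$, this holds because $\RF$ is finite near $a$. If $R_1=R_0(D_1)$, then $W^*(u|z)$ attains $R_0(D_1)$. Lemma~\ref{lem:optK}(i) and (iii) then give $\Delta_0+\lambda_0\Delta_1=\sum_{i\le k}(\jmath_0(X_i)-R_1)$, and so
\begin{align*}
m\big[R_1+\Xi_0/m-R_0(D_1+\Xi_1/m)\big]=\Xi_0+\lambda_0\Xi_1+\oP(\sqrt n)=\sqrt n\,(L_1+2\delta-\bar S_1)+\oP(\sqrt n).
\end{align*}
On $\mathcal A$ the leading term exceeds $\delta\sqrt n$. Also $D_2+\Xi_2/m>D_{2,\min}$ with probability tending to one. The claim follows.

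\subsubsection{The set $\mathcal G$ is likely}
Dropping the constraint $\Xi=\xi$ gives $\bW(\tilde u|z^n)\le\prod_{i\le k}W^*(u_i|z_i)\prod_{i>k}W_\xi(u_i|z_i)$. By this bound, \eqref{eq:ratio} and Lemma~\ref{lem:steer}, on $\mathcal A\cap\mathcal E$ and outside an event of vanishing probability, \eqref{eq:dist} holds and
\begin{align*}
\log\frac{\bW(\tilde U|Z^n)}{\bq(\tilde U)}&\le\sum_{i=1}^n\imath_0(i)+\log\kappa\le\log M_1-\delta\sqrt n+\log\kappa,\\
\log\frac{\bW(\tilde U,V^n|Z^n)}{\bq(\tilde U,V^n|Y^n)}&=S_3-S_2-s(L_1+2\delta)\sqrt n+\oP(\sqrt n)\\
&\le\log\big(M_1M_2P_Y^n(Y^n)\big)-5\delta\sqrt n+\oP(\sqrt n).
\end{align*}
On $\mathcal A$ we also have $M_2P_Y^n(Y^n)\ge1$, and hence $N(Y^n)\ge M_2P_Y^n(Y^n)/2$. These bounds imply \eqref{eq:good} outside an event of vanishing probability. Therefore $\liminf_n\Pr(\mathcal G)\ge1-\epsilon$.

\subsubsection{The code}
Give each $y^n$ its own set of $N(y^n)$ values of $j_2$, on which $\phi_3$ outputs $y^n$. This is possible since $\sum_{y^n}N(y^n)\le M_2$. Draw $M_1$ independent words $\tilde U(j_1)$ from $\bq(\tilde u)$. For each $j_1$ and each $j_2$ that belongs to some $y^n$, draw $V^n(j_1,j_2)$ from $\bq(v^n|y^n,\tilde U(j_1))$, conditionally independently. The first two decoders output these words, without the label. The encoders send any pair $(j_1,j_2)$ for which $j_2$ belongs to $Y^n$ and \eqref{eq:dist} holds, if there is one.

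Fix $z^n$ with $w=\Pr(\mathcal G|Z^n=z^n)>0$, so that $N=N(y^n)\ge1$. Let $f=1_{\mathcal G}\bW/\bq$, and let $T$ be the average of $f$ over the $M_1N$ pairs of words available for $y^n$. With expectations over the codebook, $\E T=\E f=w$, and \eqref{eq:good} gives $\E[f|\tilde U]\le M_1/n$ and $f\le M_1N/n$. Split the terms of $T^2$ according to whether the two index pairs have different $j_1$, share only $j_1$, or coincide. This gives
\begin{align*}
\E T^2\le w^2+\frac{\E\big[\E[f|\tilde U]^2\big]}{M_1}+\frac{\E f^2}{M_1N}\le w^2+\frac{2w}n.
\end{align*}
The code succeeds if $T>0$. By the Cauchy-Schwarz inequality, this has probability at least $w/(w+2/n)\ge w-2/n$. Averaging over $z^n$, some codebook has $\varepsilon_n\le\Pr(\mathcal G^{\mathrm c})+2/n$. Thus $(L_1+3\delta,L_2+3\delta)\in\mathcal L$ for every $\delta>0$. Letting $\delta$ decrease to zero slowly enough with $n$ gives $(L_1,L_2)\in\mathcal L$.

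\subsection{Converse Coding Theorem}
Let $(L_1,L_2)\in\mathcal L$ and $\delta>0$. Lemma~\ref{lem:convF} with $\gamma=\log n$ gives
\begin{align*}
1-\epsilon\le\limsup_n\Pr(\bar S\le\ell+\delta\mathbf 1)\le\Pr(G_r\le\ell_r+\delta\text{ for all }r\in\mathcal J).
\end{align*}
Letting $\delta\downarrow0$ finishes the proof of Theorem~\ref{thm:F}.

\section{Conclusion}\label{sec:con}
The two second-order theorems of~\cite{zm} follow from the slopes of the rate-distortion functions at the given source alone. A short final segment converts fluctuations of the constraints into rate at those slopes, and the matching converses come from the optimality conditions. The argument identifies the $\sqrt n$ term, which is what the theorems assert, but it does not give a logarithmic remainder. Since it does not use types, it may be useful for the Gaussian Kaspi problem raised in~\cite{zm}. We have not pursued that case.

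\appendix
\subsection{Proof of Lemma~\ref{lem:optK}}\label{app:optK}
For a kernel $q$, let $T_q(u,v|z)=q(u,v|y)K(z,u,v)/F_q(z)$, which is a test channel. For any test channel $W$,
\begin{align}
\Phi(W,q):=\E\log\frac{W(U,V|Z)}{q(U,V|Y)K(Z,U,V)}=\KL(W\|T_q|P)-\E\log F_q(Z).\label{eq:Phi}
\end{align}
By \eqref{eq:var} and \eqref{eq:lag}, $\Phi\ge\RK(D)$, with equality at $(W^*,q^*)$. Minimizing the right side of \eqref{eq:Phi} first over $W$ and then over $q$ shows that $W^*=T_{q^*}$ and that $q^*$ maximizes $\E\log F_q(Z)$, with maximum $-\RK(D)$. Taking logarithms in $W^*=T_{q^*}$ completes the proof of (i).

Kernels form a convex set and $F_q$ is linear in $q$. So $\E\log((1-\tau)F_{q^*}+\tau F_q)$ is maximal over $\tau\in[0,1]$ at $\tau=0$. Its derivative there is $\E[F_q/F_{q^*}]-1$, which proves (ii).

If $q$ is induced by another minimizer, the ratio $\varphi=F_q/F_{q^*}$ has $\E\log\varphi=0$ and $\E\varphi\le1$. Since $\log\varphi<\varphi-1$ unless $\varphi=1$, we get $\varphi\equiv1$. This is (iii).

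\subsection{Proof of Lemma~\ref{lem:convK}}\label{app:convK}
Let $C=e^{\jK}K$. Apply Lemma~\ref{lem:optK}(ii) to the kernel concentrated at $(u,\psi(y))$. This gives $\E C(Z,u,\psi(Y))\le1$ for all $u$ and all $\psi:\mathcal Y\to\mathcal V$. Choosing the best $\psi$, we see that $\mu_u(y)=\max_v\E[C(Z,u,v)|Y=y]$ satisfies $\E\mu_u(Y)\le1$. As the source is memoryless, for all $u^n$, $v^n$ and $y^n$,
\begin{align}
\E[C^n(Z^n,u^n,v^n)|Y^n=y^n]\le\prod_{i=1}^n\mu_{u_i}(y_i),\qquad \E\prod_{i=1}^n\mu_{u_i}(Y_i)\le1.\label{eq:tensor}
\end{align}
Hence $\sum_{j=1}^MC^n(Z^n,\phi_1(j),\phi_2(j,Y^n))$ has mean at most $M$. When the code succeeds, the transmitted message has $K^n\ge1$, so this sum is at least $\exp\sum_i\jK(Z_i)$. Markov's inequality gives the lemma.

\subsection{Proof of Lemma~\ref{lem:optF}}\label{app:optF}
Define the test channel $T_q$ by
\begin{align*}
T_q(u|z)=\frac{q(u)B_q(z,u)^\rho}{F_q(z)},\qquad T_q(v|z,u)=\frac{q(v|y,u)K(z,u,v)}{B_q(z,u)}.
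\end{align*}
Since $(1+s)\rho=1$, on the support of $T_q$ we have
\begin{align}
s\log\frac{T_q(u|z)}{q(u)}+\log\frac{T_q(u,v|z)}{q(u,v|y)K(z,u,v)}=-(1+s)\log F_q(z).\label{eq:point}
\end{align}
Therefore, for any test channel $W$,
\begin{align*}
\Phi(W,q)&:=\E\Big[s\log\frac{W(U|Z)}{q(U)}+\log\frac{W(U,V|Z)}{q(U,V|Y)K(Z,U,V)}\Big]\\
&=s\,\KL(W_{U|Z}\|T_{q,U|Z}|P)+\KL(W\|T_q|P)-(1+s)\E\log F_q(Z).
\end{align*}
By \eqref{eq:var} and \eqref{eq:lag}, $\Phi\ge\RF(a)$, with equality at $(W^*,q^*)$. So $W^*=T_{q^*}$, the kernel $q^*$ maximizes $\E\log F_q(Z)$, and $\E\jF(Z)=\RF(a)$. Now \eqref{eq:point} at $q^*$ gives (i).

The function $F_q(z)=\sum_uq(u)^{1-\rho}\big(\sum_vq(u,v|y)K(z,u,v)\big)^\rho$ is a sum of weighted geometric means of linear functions of $q$, so it is concave in $q$. Hence $\E\log((1-\tau)F_{q^*}+\tau F_q)$ is again maximal at $\tau=0$, and $\E[F_q/F_{q^*}]\le1$ for every kernel $q$.

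Fix $u$. Among the kernels with $q(u)=1$, choose one that maximizes $\E[F_q/F_{q^*}]=\E[B_q(Z,u)^\rho/F_{q^*}(Z)]$. With this kernel, set
\begin{align*}
A(z,u)=\frac{B_q(z,u)^\rho}{F_{q^*}(z)},\qquad C(z,u,v)=\frac{A(z,u)K(z,u,v)}{B_q(z,u)}.
\end{align*}
Then $A^sC=e^{\jF}K$ and $\E A(Z,u)\le1$. Move $q(\cdot|y,u)$ linearly toward the point mass at $\psi(y)$. The derivative of the maximized quantity is $\rho\,\E[C(Z,u,\psi(Y))-A(Z,u)]$, and it cannot be positive. This proves (ii).

\subsection{Proof of Lemma~\ref{lem:convF}}\label{app:convF}
Let $N(y^n)=|\phi_3^{-1}(y^n)|$, and take $A$ and $C$ from Lemma~\ref{lem:optF}. Each of the variables
\begin{align*}
\frac{N(Y^n)}{M_2P_Y^n(Y^n)},\qquad
\frac1{M_1}\sum_{j_1}A^n(Z^n,\phi_1(j_1)),\qquad
\frac1{M_1N(Y^n)}\sum_{j_1}\sum_{j_2\in\phi_3^{-1}(Y^n)}C^n(Z^n,\phi_1(j_1),\phi_2(j_1,j_2))
\end{align*}
has mean at most one, where the third is taken to be zero if $N(Y^n)=0$. For the first, use $\sum_{y^n}N(y^n)\le M_2$. For the second, use independence. For the third, condition on $Y^n$ and use \eqref{eq:tensor}, whose derivation needs only $\E C(Z,u,\psi(Y))\le1$.

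Apply Markov's inequality to these three variables, and apply Lemma~\ref{lem:convK} to $\jmath_0$ and the first decoder. Outside an event of probability at most $4e^{-\gamma}$, success of the code implies that $S_1\le\log M_1+\gamma$ and that all three variables are at most $e^\gamma$. Success also implies $N(Y^n)\ge1$, so the first variable gives
\begin{align*}
0\le\log N(Y^n)\le\log M_2-S_2+\gamma.
\end{align*}
Finally, success implies $K^n\ge e^{nsR_1}$ at the transmitted messages. At those messages,
\begin{align*}
\sum_{i=1}^n\jF(Z_i)+nsR_1\le s\log A^n+\log C^n\le s(\log M_1+\gamma)+\log M_1+\log N(Y^n)+\gamma.
\end{align*}
The last two displays give the stated bounds on $S_2$ and $S_3$.

\subsection{Theorem~\ref{thm:K} When the Multipliers Are Not Derivatives}\label{app:extra}
Nothing above depends on this appendix. In~\cite{zm}, $\lambda$ is described both as a derivative and as a solution of the dual problem, that is, a vector $\lambda\ge0$ satisfying \eqref{eq:lag}. The second description is enough if we retain from~\cite{zm} the assumption that $Q\mapsto\RK(Q,D)$, for source laws $Q$ on $\mathcal Z$, is finite near $P$ and differentiable at $P$. Note that Lemmas~\ref{lem:optK} and~\ref{lem:convK} use only \eqref{eq:lag}.

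Suppose first that $D_r=D_{r,\min}$. Finiteness near $P$ forces $\min_{\hat x}d_r(x,\hat x)=D_r$ on the support of $X$. The $r$th constraint then says that $d_r=D_r$ letter by letter. Restrict all test channels accordingly, delete coordinate $r$ from $c^W$, $a$ and $\lambda$, and multiply $K$ by the indicator of $\{d_r=D_r\}$. The proofs are unchanged, with $\E\log F_q=-\infty$ if $F_q$ has a zero. This convention corresponds to $\lambda_r=\infty$, and by Lemma~\ref{lem:optK}(i) a finite dual solution gives the same $\jK$.

We may thus assume that $\RK$ is finite near $D$. The set $\Lambda$ of dual solutions is then compact, and $\RK(D+h)=\RK(D)+\max_{\lambda\in\Lambda}(-\lambda\cdot h)+o(\|h\|)$, which is the first-order expansion of a finite convex function~\cite[Chapter D]{hul}. Let $\jmath_\lambda$ be the tilted information density for $\lambda\in\Lambda$, and let $q$ be the kernel induced by a minimizer for the source $Q$. Identity \eqref{eq:Phi} for $Q$, followed by Jensen's inequality and Lemma~\ref{lem:optK}(ii), gives
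\begin{align*}
\RK(Q,D)\ge-\E_Q\log F_q(Z)\ge\E_Q\jmath_\lambda(Z)-\KL(Q\|P),
\end{align*}
and the two ends agree at $Q=P$. So $\jmath_\lambda$ is the gradient of $\RK(\cdot,D)$ at $P$ up to an additive constant, which is fixed by $\E\jmath_\lambda(Z)=\RK(D)$. Hence $\jmath_\lambda$ does not depend on $\lambda$, and by \eqref{eq:head} neither does $\lambda\cdot\Delta$. In \eqref{eq:tail}, the term $-\theta\cdot\Xi$ becomes $\max_{\lambda\in\Lambda}(-\lambda\cdot\Xi)$, which equals this common value up to $O(n^{2/5})$. The rest of Section~\ref{sec:pK} applies as written.

\end{document}
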